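\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The Murnaghan--Nakayama rule for generalized characters]
{A short proof of the Murnaghan--Nakayama rule for generalized
characters of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized characters of the symmetric group $S(n)$ are, up to
normalization, the zonal spherical functions of the Gelfand pair
$(S(n)\times S(n-1),\Diag S(n-1))$. Strahov found a
Murnaghan--Nakayama type rule for them. His proof sums diagonal
entries of Young's orthogonal representation with the help of two
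rational-function identities in many variables, one of them due to
Greene. We prove the rule by a single induction on the length of the
cycle containing $n$. The proof uses the branching rule, the
eigenvalues of the sum of all transpositions, and one rational
function of one variable. It needs no model of the representations,
no sums over tableaux, and neither of the two identities. The
classical Murnaghan--Nakayama rule comes out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries and statement of the problem}
The irreducible characters $\chi^\lambda$ of the symmetric group
$S(n)$ are indexed by Young diagrams $\lambda$ with $n$ boxes, and
their values can be found by removing one cycle at a time. Let
$\pi\in S(n)$ have a cycle of length $j$, and let the lengths of its
other cycles form the partition $\rho$. The Murnaghan--Nakayama rule
is the formula
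\begin{equation}\label{classical}
\chi^\lambda(\pi)=\sum_\nu(-1)^{\langle\lambda/\nu\rangle}\chi^\nu_\rho .
\end{equation}
The sum is over the $\nu$ for which $\lambda/\nu$ is a border strip
with $j$ boxes, $\langle\lambda/\nu\rangle$ is the height of this
strip, and $\chi^\nu_\rho$ is the value of $\chi^\nu$ on the cycle
type $\rho$.

After normalization, the $\chi^\lambda$ are the zonal spherical
functions of the pair $(S(n)\times S(n),\Diag S(n))$. Strahov
\cite{strahov} developed a parallel theory for the pair
$(S(n)\times S(n-1),\Diag S(n-1))$, where $S(n-1)$ is the stabilizer
of $n$. Write $\mu\nearrow\lambda$ if the Young diagram $\mu$ is
$\lambda$ with one box removed. The \emph{generalized character}
attached to $\mu\nearrow\lambda$ is
\begin{equation}\label{definition}
\Gamma^{\lambda,\mu}(\pi)=\frac{\chi^\mu(e)}{(n-1)!}
\sum_{y\in S(n-1)}\chi^\lambda(\pi y^{-1})\chi^\mu(y),
\qquad \pi\in S(n).
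\end{equation}
The main theorem of \cite{strahov} is an analogue of
\eqref{classical} for $\Gamma^{\lambda,\mu}$, in which the removed
cycle is the one containing $n$. Disconnected strips now contribute,
and the sign is multiplied by a quotient of products of differences
of contents. The aim of this paper is to prove that theorem, in full
generality, directly from \eqref{definition}.

\subsection{Summary of results}

\subsubsection{A proof of the rule}
The rule is stated as Theorem~\ref{MAIN} and proved in
Section~\ref{PROOF}. The proof rests on two observations. First, one
relation in the group algebra gives a recursion for the generalized
characters which shortens the cycle containing $n$ and leaves the
other cycles alone (Proposition~\ref{shorten}). Second, the
coefficients of the rule are the residues of a rational function
$\Phi_\theta(u)$ attached to a skew diagram $\theta$, and each such
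residue is a \emph{value} of the function attached to $\theta$ with
one box removed (Proposition~\ref{value}). The partial fraction
expansion of $\Phi_\theta$ is then the same recursion.

\subsubsection{Two consequences}
In Section~\ref{CONSEQ}, which is not needed for the proof, we
recover \eqref{classical} by letting $u\to\infty$. We also write
Strahov's generalized Schur functions as single determinants.

\subsection{Remarks on related works}

\subsubsection{}
The only earlier proof of the rule known to us is the original one
\cite[\S4]{strahov}, which extends Greene's proof \cite{greene} of
\eqref{classical}. It uses Young's orthogonal representation to write
$\Gamma^{\lambda,\mu}(\pi)$ as a sum over standard tableaux, and
splits this sum according to the cycles of $\pi$. The cycles not
containing $n$ are treated by Greene's identity for sums over skew
tableaux. The cycle containing $n$ requires a further identity in
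many variables, proved by induction, for shapes without $2\times2$
blocks. The remaining shapes require a second induction, which again
depends on Greene's identity. Other proofs of Greene's identity are
now available \cite{bf,meszaros}, but they replace only that
ingredient.

We keep two ideas from \cite[\S4.5]{strahov}: removing the last box,
and summing over its positions by partial fractions. Products over
adjacent boxes also occur in the identities of \cite{greene} and
\cite{strahov}. The simplification has two sources. We run the
recursion on the characters themselves, so tableaux never appear and
the other cycles need no treatment. And we write $\Phi_\theta$ in a
form in which adding a box is a substitution, so that the vanishing
for $2\times2$ blocks is just a zero of $\Phi_\theta$.

\subsubsection{}
The elements $X_k$ used below are due to Jucys \cite{jucys} and
Murphy \cite{murphy}. Relation \eqref{hecke} is the well-known one
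from which Okounkov and Vershik \cite{ov} derive Young's orthogonal
form. Our equation \eqref{compress} is a basis-free version of the
computation of the diagonal entries of that form.

\subsubsection{}
Halverson and Ram \cite{hr} extended Greene's method to cyclotomic
Hecke algebras, and their character formulas also involve the
contents of the corners of a strip. Jackson and Sloss evaluated some
generalized characters by means of Jucys--Murphy elements \cite{js1},
and applied Strahov's rule to enumeration \cite{js2}. Scarabotti
\cite{scarabotti} gave a different formula for the generalized
characters, a sum over factorizations of $\pi$. Holmes \cite{holmes}
found a recursion from $S(n)$ to $S(n-1)$ for ordinary characters. In
the setting of Jack functions, Mickler \cite{mickler} proved
relations of the same kind as our recursion for eigenfunctions of the
Nazarov--Sklyanin Lax operator. None of these results is used here.

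\section{Generalized characters and Jucys--Murphy elements}

\subsection{Two classical facts}
Let $V^\lambda$ be the irreducible complex $S(n)$-module with
character $\chi^\lambda$. The group $S(0)$ is trivial, and
permutations are composed from right to left. The box $b$ in row $i$
and column $k$ has \emph{content} $c(b)=k-i$. Apart from general
facts about finite groups, the proof uses only the following.
\begin{itemize}
\item[(A)] As an $S(n-1)$-module,
$V^\lambda=\bigoplus_{\mu\nearrow\lambda}V^\mu$; see
\cite[Theorem 2.8.3]{sagan}.
\item[(B)] The sum $T_n$ of all transpositions in $S(n)$ acts on
$V^\lambda$ as the scalar $\sum_{b\in\lambda}c(b)$; see
\cite[I, \S7, Example 7]{macdonald}.
\end{itemize}
Put $X_k=T_k-T_{k-1}=(1,k)+\dots+(k-1,k)$. By (A) and (B), the
element $X_n$ acts on the summand $V^\mu$ of $V^\lambda$ as the
scalar $c(\lambda/\mu)$.

\begin{rem}
Fact (B) does not depend on any character formula. We recall the
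standard argument. Let $E=\sum\sgn(q)\,pq$ be a Young symmetrizer
generating $V^\lambda$, where $p$ preserves the rows and $q$ the
columns of a numbering of $\lambda$. Since $T_n$ is central,
$T_nE=\omega E$ for a scalar $\omega$. Comparing the coefficients of
$e$, we see that $\omega$ is the sum of $\sgn(q)$ over the pairs for
which $pq$ is a transposition. If $pq$ fixes $i$, then
$q(i)=p^{-1}(i)$ lies in both the row and the column of $i$, so $p$
and $q$ fix $i$. Hence in each such pair one factor is $e$. Thus
$\omega$ is the number of pairs of boxes sharing a row minus the
number sharing a column, which is $\sum_b c(b)$.
\end{rem}

\subsection{The projection formula}
The element
$$
P_\mu=\frac{\chi^\mu(e)}{(n-1)!}\sum_{y\in S(n-1)}\chi^\mu(y)\,y^{-1}
$$
is the central idempotent of $\mathbb C[S(n-1)]$ belonging to $\mu$.
It acts on $V^\lambda$ as the projection onto the summand $V^\mu$ in
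(A). So definition \eqref{definition} takes the known form (cf.\
\cite[\S4.1]{strahov})
\begin{equation}\label{projection}
\Gamma^{\lambda,\mu}(\pi)=\Tr_{V^\lambda}(\pi P_\mu)
=\Tr_{V^\mu}(P_\mu\pi).
\end{equation}

We say that $\pi\in S(n)$ has \emph{type} $(j,\rho)$ if its cycle
containing $n$ has length $j$ and the lengths of its other cycles
form the partition $\rho\vdash n-j$. Permutations of the same type
are conjugate under $S(n-1)$, and $P_\mu$ commutes with $S(n-1)$.
Hence $\Gamma^{\lambda,\mu}$ takes a single value
$\Gamma^{\lambda,\mu}_{(j,\rho)}$ on each type.

\section{The rule for the generalized characters}

\subsection{Notation}
We use the terminology of \cite{strahov}. A skew diagram $\theta$
with no $2\times2$ block of boxes is a \emph{broken border strip}.
Its connected components are \emph{border strips}, two boxes being
adjacent when they share a side. A border strip meeting $r$ rows has
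\emph{height} $r-1$, and $\langle\theta\rangle$ denotes the total
height of the components of $\theta$.

For boxes $a,b$ of a skew diagram $\theta$ we draw an \emph{arrow}
$a\to b$ if $b$ is immediately to the right of $a$ or immediately
below $a$. A box is a \emph{sharp corner} if two arrows leave it, and
a \emph{dull box} if none does. The sets of such boxes are denoted by
$SC(\theta)$ and $DB(\theta)$. The dull boxes of $\lambda/\nu$ are
exactly the boxes $\lambda/\mu$ with
$\nu\subseteq\mu\nearrow\lambda$.

\subsection{Statement of the rule}
For $\nu\subseteq\mu\nearrow\lambda$ put
\begin{equation}\label{phi}
\varphi_{\mu/\nu,\lambda/\nu}=(-1)^{\langle\lambda/\nu\rangle}\,
\frac{\prod_{s\in SC(\lambda/\nu)}\bigl(c(\lambda/\mu)-c(s)\bigr)}
{\prod_{d\in DB(\lambda/\nu),\;d\neq\lambda/\mu}
\bigl(c(\lambda/\mu)-c(d)\bigr)}
\end{equation}
if $\lambda/\nu$ is a broken border strip, and
$\varphi_{\mu/\nu,\lambda/\nu}=0$ otherwise.

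\begin{thm}[Strahov {\cite[Theorem 3.2.1]{strahov}}]\label{MAIN}
For all $\mu\nearrow\lambda\vdash n$, $1\leq j\leq n$ and
$\rho\vdash n-j$,
$$
\Gamma^{\lambda,\mu}_{(j,\rho)}=
\sum_{\substack{\nu\subseteq\mu\\ \nu\vdash n-j}}
\varphi_{\mu/\nu,\lambda/\nu}\,\chi^\nu_\rho .
$$
\end{thm}

For example, take $\lambda=(3,2)$, $\mu=(3,1)$, $j=3$ and
$\rho=(1,1)$, so that $c(\lambda/\mu)=0$. The diagrams $\nu=(2)$ and
$\nu=(1,1)$ give
$$
\Gamma^{\lambda,\mu}_{(3,(1,1))}=\frac1{0-2}-\frac{0-1}{0-2}=-1.
$$
As a check, $X_5^2-4$ is the sum of the twelve permutations of this
type, and its trace on the three-dimensional space $V^\mu$ is $-12$.

\section{Proof of Theorem \ref{MAIN}}\label{PROOF}

\subsection{Shortening the cycle containing $n$}

\begin{prop}\label{shorten}
We have $\Gamma^{\lambda,\mu}_{(1,\rho)}=\chi^\mu_\rho$. For
$j\geq2$,
\begin{equation}\label{recursion}
\Gamma^{\lambda,\mu}_{(j,\rho)}=\sum_{\gamma\nearrow\mu}
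\frac{\Gamma^{\mu,\gamma}_{(j-1,\rho)}}{c(\lambda/\mu)-c(\mu/\gamma)},
\end{equation}
and the denominators are nonzero.
\end{prop}

\begin{proof}
The first claim is \eqref{projection} for $\pi\in S(n-1)$. Let
$j\geq2$ and $\tau=(n-1,n)$. Since $X_n=\tau X_{n-1}\tau+\tau$, we
have
\begin{equation}\label{hecke}
X_n\tau-\tau X_{n-1}=1.
\end{equation}
Apply this to a vector $v\in V^\gamma\subseteq V^\mu\subseteq
V^\lambda$, and then apply $P_\mu$. On $V^\lambda$ we have
$P_\mu X_n=c(\lambda/\mu)P_\mu$, and $X_{n-1}v=c(\mu/\gamma)v$.
Therefore
\begin{equation}\label{compress}
\bigl(c(\lambda/\mu)-c(\mu/\gamma)\bigr)\,P_\mu\tau v=v.
\end{equation}
So the scalar on the left is nonzero, and $P_\mu\tau$ acts on
$V^\gamma$ as its inverse.

Now take $\sigma\in S(n-1)$ of type $(j-1,\rho)$, the distinguished
letter being $n-1$. Then $\sigma\tau$ is $\sigma$ with $n$ inserted
after $n-1$ in its cycle, so it has type $(j,\rho)$. As $\sigma$
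commutes with $P_\mu$,
$$
\Gamma^{\lambda,\mu}_{(j,\rho)}=\Tr_{V^\mu}(\sigma P_\mu\tau)
=\sum_{\gamma\nearrow\mu}
\frac{\Tr_{V^\mu}(\sigma P_\gamma)}{c(\lambda/\mu)-c(\mu/\gamma)}.
$$
By \eqref{projection}, the numerator is
$\Gamma^{\mu,\gamma}_{(j-1,\rho)}$.
\end{proof}

\subsection{A rational function attached to a skew diagram}
Let $\theta$ be a nonempty broken border strip. Its boxes have
distinct contents, because a skew diagram containing two boxes of one
diagonal contains the square which they span. So each component, read
in order of increasing content, is a path with steps to the right and
up. It has one arrow fewer than it has boxes, and its height is the
number of its vertical arrows. Define
\begin{equation}\label{arrows}
\Phi_\theta(u)=\prod_{a\in\theta}\frac1{u-c(a)}\;
\prod_{a\to b}\frac{u-c(a)}{c(b)-c(a)},
\end{equation}
where the second product is over all arrows of $\theta$. For a skew
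diagram $\theta$ containing a $2\times2$ block, put $\Phi_\theta=0$.

In \eqref{arrows} the exponent of $u-c(a)$ is the number of arrows
leaving $a$, minus one. The difference $c(b)-c(a)$ is $1$ for a
horizontal arrow and $-1$ for a vertical one. Hence
\begin{equation}\label{corners}
\Phi_\theta(u)=(-1)^{\langle\theta\rangle}\,
\frac{\prod_{s\in SC(\theta)}(u-c(s))}{\prod_{d\in DB(\theta)}(u-c(d))}.
\end{equation}
The poles are simple, and the residues are the numbers \eqref{phi}.
Moreover $\Phi_\theta(\infty)=0$, since there are fewer arrows than
boxes. So the partial fraction expansion for $\theta=\mu/\nu$ is
\begin{equation}\label{partial}
\Phi_{\mu/\nu}(u)=\sum_{\gamma:\;\nu\subseteq\gamma\nearrow\mu}
\frac{\varphi_{\gamma/\nu,\mu/\nu}}{u-c(\mu/\gamma)}.
\end{equation}
This holds for all $\nu\subsetneq\mu$, because both sides are zero
when $\mu/\nu$ contains a $2\times2$ block.

\begin{prop}\label{value}
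If $\nu\subsetneq\mu\nearrow\lambda$, then
$\Phi_{\mu/\nu}\bigl(c(\lambda/\mu)\bigr)=\varphi_{\mu/\nu,\lambda/\nu}$.
\end{prop}

For example, $\Phi_{(2,1)}(u)=-u/(u^2-1)$. Its zero is at the content
of the box which completes $(2,1)$ to a $2\times2$ block.

\begin{proof}
Let $d$ be the box $\lambda/\mu$; no arrow leaves it. If
$\lambda/\nu$ is a broken border strip, then \eqref{arrows} gives
$$
(u-c(d))\,\Phi_{\lambda/\nu}(u)=\Phi_{\mu/\nu}(u)
\prod_{a\to d}\frac{u-c(a)}{c(d)-c(a)}.
$$
At $u=c(d)$ each factor of the product equals $1$, and the left side
equals $\varphi_{\mu/\nu,\lambda/\nu}$ by \eqref{corners}.

If $\lambda/\nu$ contains a $2\times2$ block, we must show that
$\Phi_{\mu/\nu}(c(d))=0$. We may assume that $\mu/\nu$ contains no
such block, for otherwise $\Phi_{\mu/\nu}=0$. Then $d$ is the lower
right box of the block. The upper left box is a sharp corner of
$\mu/\nu$ with content $c(d)$. No other box of $\mu/\nu$ has this
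content, so $c(d)$ is a zero of $\Phi_{\mu/\nu}$ by \eqref{corners}.
\end{proof}

\subsection{Computation of $\Gamma^{\lambda,\mu}_{(j,\rho)}$}
We use induction on $j$, for all $n$, $\lambda$, $\mu$ and $\rho$ at
once. For $j=1$ the sum in Theorem~\ref{MAIN} has the single term
$\nu=\mu$, with coefficient $1$, in agreement with
Proposition~\ref{shorten}. For $j\geq2$, insert the induction
hypothesis into \eqref{recursion}, and then apply \eqref{partial} and
Proposition~\ref{value}. With $\nu$ running over the partitions of
$n-j$ contained in $\mu$, we get
\begin{align*}
\Gamma^{\lambda,\mu}_{(j,\rho)}
&=\sum_\nu\chi^\nu_\rho\sum_{\gamma:\;\nu\subseteq\gamma\nearrow\mu}
\frac{\varphi_{\gamma/\nu,\mu/\nu}}{c(\lambda/\mu)-c(\mu/\gamma)}\\
&=\sum_\nu\chi^\nu_\rho\,\Phi_{\mu/\nu}\bigl(c(\lambda/\mu)\bigr)
=\sum_\nu\chi^\nu_\rho\,\varphi_{\mu/\nu,\lambda/\nu}.
\end{align*}
This proves Theorem~\ref{MAIN}.\qed

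\section{Ordinary characters and generalized Schur functions}
\label{CONSEQ}

\subsection{The classical Murnaghan--Nakayama rule}
Let $\pi$ have type $(j,\rho)$. By \eqref{projection},
Theorem~\ref{MAIN} and \eqref{partial},
$$
\Tr_{V^\lambda}\bigl(\pi\,(u-X_n)^{-1}\bigr)
=\sum_{\mu\nearrow\lambda}
\frac{\Gamma^{\lambda,\mu}_{(j,\rho)}}{u-c(\lambda/\mu)}
=\sum_{\substack{\nu\subseteq\lambda\\ \nu\vdash n-j}}
\Phi_{\lambda/\nu}(u)\,\chi^\nu_\rho .
$$
Multiply by $u$ and let $u\to\infty$. The left side tends to
$\chi^\lambda(\pi)$. For a broken border strip $\theta$ with $m$
components, \eqref{arrows} gives
$\Phi_\theta(u)\sim(-1)^{\langle\theta\rangle}u^{-m}$. Only the
connected strips survive, and we obtain \eqref{classical}.

\subsection{A Jacobi--Trudi type formula}
We use the notation $p_\rho$, $h_m$, $s_\nu$, $z_\rho$ of
\cite[Chapter I]{macdonald}, with $h_m=0$ for $m<0$. Recall that
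$$
s_\nu=\sum_{\rho\vdash|\nu|}z_\rho^{-1}\chi^\nu_\rho\,p_\rho
=\det(h_{\nu_i-i+k})_{1\leq i,k\leq N}
$$
whenever $\nu$ has at most $N$ rows. The \emph{generalized Schur
function} of \cite[\S6]{strahov} is
$$
S^{\lambda,\mu}=\sum_{j=1}^nt^{j-1}\sum_{\rho\vdash n-j}
z_\rho^{-1}\,\Gamma^{\lambda,\mu}_{(j,\rho)}\,p_\rho .
$$
By Theorem~\ref{MAIN} it equals
$\sum_{\nu\subseteq\mu}\varphi_{\mu/\nu,\lambda/\nu}\,t^{|\mu/\nu|}s_\nu$.
In \cite[\S6.5]{strahov} each term of this sum is written as a
product of two determinants in the $h_m$ and the functions
$h'_m=\sum_{r=1}^mt^{r-1}h_{m-r}$, where $h'_m=0$ for $m\leq0$.
Proposition~\ref{shorten} shows that the whole sum is one
determinant.

\begin{prop}
If $\mu\nearrow\lambda$ and $\mu$ has at most $N$ rows, then
$$
S^{\lambda,\mu}=\det\left(h_{\mu_i-i+k}
+\frac{t\,h'_{\mu_i-i+k}}{c(\lambda/\mu)-\mu_i+i}
\right)_{1\leq i,k\leq N}.
$$
\end{prop}

\begin{proof}
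If $\lambda/\mu$ lies in row $r$, then $c(\lambda/\mu)=\lambda_r-r$
differs from every $\mu_i-i$, so the entries are defined. Let
$D_\mu(u)$ be the determinant with $u$ in place of $c(\lambda/\mu)$.
It makes sense for any integer sequence $\mu$ of length $N$.

For a partition $\mu$ we have $D_\mu(\infty)=s_\mu$, and $D_\mu$ has
at most simple poles at the distinct points $\mu_i-i$. Let $\gamma$
be $\mu$ with $\mu_i$ lowered by one. Since
$h'_m=h_{m-1}+t\,h'_{m-1}$, the residue at $\mu_i-i$ is
$t\,D_\gamma(\mu_i-i)$. If $\gamma$ is not a partition, this
determinant has two equal rows (when $i<N$) or a zero row (when
$i=N$). Hence
$$
D_\mu(u)=s_\mu+t\sum_{\gamma\nearrow\mu}
\frac{D_\gamma\bigl(c(\mu/\gamma)\bigr)}{u-c(\mu/\gamma)}.
$$
On the other hand, Proposition~\ref{shorten} gives
$$
S^{\lambda,\mu}=s_\mu+t\sum_{\gamma\nearrow\mu}
\frac{S^{\mu,\gamma}}{c(\lambda/\mu)-c(\mu/\gamma)}.
$$
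Both sums are empty for $\mu=\emptyset$, and induction on $|\mu|$
yields $S^{\lambda,\mu}=D_\mu\bigl(c(\lambda/\mu)\bigr)$.
\end{proof}

\end{document}
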